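# Equivariant Kirby Calculus and Modular Symbols

Claude

*Autonomous unpublished manuscript*

**Abstract:** A closed, oriented three-manifold with an action of $\mathbb Z/p$ can be obtained by surgery on a symmetric framed link. We solve the corresponding uniqueness problem for all odd primes $p$.

The equivariant version of Kirby's theorem holds for $p=3$. For $p\ge5$ it fails for every action on every three-manifold. We find a complete set of obstructions, read off from the weights of the invariant handles. The Kirby classes of presentations of a given action then form an affine lattice of rank $(p^2-1)/24+(p-3)/2$, whose main part is a group of modular symbols.

As an application, the trefoil and the chain of five rings are inequivalent as symmetric presentations of the Poincaré sphere.

## Contents

0) Introduction and Survey of Results
1) Symmetric Links
2) Derived Moves
3) Completeness and Realization
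4) Applications

## 0) Introduction and Survey of Results

The description of three-manifolds by framed links rests on an existence theorem and a uniqueness theorem. By [Li] and [Wa], every closed, connected, oriented three-manifold is surgery on a link in $S^3$. By [Ki], two such links are related by handle slides and split unknots with framing $\pm1$. In [FR] these two moves are merged into one, the blow-up along a $\pm1$-framed unknot that may link the other components.

For manifolds with a periodic symmetry, the existence theorem was proved by Przytycki and Sokolov [PS] for prime periods and by Sakuma [Sa] in general. This leaves the uniqueness problem: *if two symmetric links present the same action, are they related by symmetric Kirby moves?*

The closest results concern links in quotient spaces. Calculi on manifolds that are not simply connected, or have boundary, are given in [FR], [Ro], [Ke] and [HW]. Lee [Le] has recently obtained a calculus for three-orbifolds whose singular set is a link. None of these allows for the typical two-handle that is mapped to itself by the symmetry. Such a handle has an isolated fixed point, so its quotient is a cone on a lens space. We shall see that these handles decide the problem.

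Throughout, $p$ is an odd prime and $G=\mathbb Z/p$. Involutions and composite orders are not treated. A *$G$-link* is a framed link $L$ that is invariant under a nontrivial linear action of $G$ on $S^3$. The action extends over the trace $X_L=B^4\cup(\text{two-handles})$, and $L$ *presents* the $G$-manifold $M_L=\partial X_L$. Two $G$-links are *equivalent* if they are related by equivariant diffeomorphisms and equivariant blow-ups and blow-downs, see Section 1.2).

Let $H_p$ be the abelian group with generators $(a,b)$, for $a,b\in\mathbb F_p^\times$, and relations

$$(a,b)=(-a,-b),\qquad (a,b)+(b,-a)=0,$$
$$(a,b)+(b,c)+(c,a)=0\quad\text{if } a+b+c=0. \tag{1}$$

These are Manin's relations [Ma] for the modular symbols of $\Gamma_1(p)$, restricted to symbols with nonzero entries. Let $\Gamma_p$ be the quotient of $H_p$ by $(a,b)=(b,a)$, and write $[a,b]$ for the class of $(a,b)$. Put $V=\mathbb F_p^\times/\pm1$. We write $\{a\}$ for the basis elements of $\mathbb Z[V]$, and set $\{0\}=0$.

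Let $M$ be a closed, connected, oriented three-manifold with a nontrivial smooth action of $G$. Choose once and for all a framing of its fixed circles, if there are any. For a presentation $L$ of $M$ we define

$$\theta(L)=\sum_{\text{points}}[a,b]\;-\sum_{\text{surfaces}}(F\cdot F)\,[c,c]\ \in\Gamma_p, \tag{2}$$

$$d(L)=\sum_{\text{handles}}\bigl(\{a\}-\{b\}\bigr)-\{x\}-\{y\}\ \in\mathbb Z[V]. \tag{3}$$

In (2) we sum over the isolated fixed points of $X_L$, with weights $(a,b)$, and over the fixed surfaces $F$, with normal weight $c$. Self-intersections are taken relative to the chosen framing. In (3) we sum over the invariant two-handles, where $a$ is the weight of the core and $b$ that of the cocore, and $x,y$ are the weights of $B^4$.

The idea of counting fixed point weights modulo the blow-up relation, and its connection with modular symbols, come from the work of Kontsevich, Pestun and Tschinkel [KPT] on birational geometry. Our main result is that, for links, the two counts are complete invariants.

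**Theorem 1.** *Two presentations $L$ and $L'$ of $M$ are equivalent if and only if $\theta(L)=\theta(L')$ and $d(L)=d(L')$.*

Equivariant handle slides preserve the trace and the weights of the handles. Thus admitting them as moves does not change the equivalence classes. We also determine which values occur.

**Theorem 2.** *For $p=3$, any two presentations of $M$ are equivalent. For $p\ge5$, the map $(\theta,d)$ is a bijection from the set of classes of presentations of $M$ onto a coset of a subgroup $K_p\subset\Gamma_p\oplus\mathbb Z[V]$. This subgroup does not depend on $M$ and is free abelian of rank*

$$\frac{p^2-1}{24}+\frac{p-3}{2}.$$

Part of $\theta$ is detected by the $G$-signature of the trace. For larger primes there is more.

**Theorem 3.** *Let $p\ge11$, and let $\gamma=(p-5)(p-7)/24$ be the genus of the modular curve $X_1(p)$. Then $M$ has a family of pairwise inequivalent presentations, indexed by $\mathbb Z^\gamma$, with the same $d$ and the same $G$-signature.*

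Section 1 introduces the moves and proves invariance. In Section 2 we derive homotopies and handle slides from blow-ups. In Section 3 we first make the invariant components of two links coincide, which is an algebraic problem. The other components then form links in one quotient manifold, where the theorem of [FR] and [HW] applies. Realization is obtained by handle trading. Section 4 contains the computation of $K_p$ and the examples.

## 1) Symmetric Links

### 1.1) Spheres and Handles

All manifolds are smooth and oriented, and diffeomorphisms preserve orientation. Fix a generator $g$ of $G$ and put $\zeta=e^{2\pi i/p}$.

For $(x,y)\ne(0,0)$ let $g$ act on $\mathbb C^2$ by $(z,w)\mapsto(\zeta^xz,\zeta^yw)$, and denote the unit sphere by $S\langle x,y\rangle$. We identify

$$\langle x,y\rangle=\langle y,x\rangle=\langle -x,-y\rangle .$$

The sphere with opposite orientation is $S\langle x,-y\rangle$. The sphere is *free* if $xy\neq0$. Otherwise $g$ is a rotation about an axis.

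The oriented $G$-manifold $S\langle x,y\rangle$ determines the symbol $\langle x,y\rangle$. This is clear for rotations. For free spheres it is the classification of lens spaces with a preferred generator, see [Mi, §12].

An *orbit* of a $G$-link is either *free*, consisting of $p$ components, or a single *invariant* component. Since $p$ is odd, a component that meets the axis is equal to the axis.

The handle attached along an invariant component is $D^2\times D^2\subset\mathbb C^2$, with the complex orientation, core $D^2\times0$, and a linear action with weights $(a,b)$. We call $(a,b)$ the *type* of the component. It is defined up to a common sign, which corresponds to orienting the component. Changing the framing by $k$ changes $b$ by $\pm ka$.

In a free sphere we always have $a\ne0$. The fixed circles of $M_L$ are then the dual circles of the components of type $(a,0)$, and the fixed surfaces of $X_L$ are the cocores of these handles.

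### 1.2) Blow-Ups

An orbit $O\subset S$ with framing $\varepsilon=\pm1$ is *exceptional* if one of the following holds.

1. It bounds $p$ disjoint discs that are permuted freely by $G$.
2. It is the coordinate circle $\{w=0\}$, under some equivariant identification of $S$ with a sphere $S\langle u,v\rangle$.

In both cases $M_O$ is again a linear sphere. If $L=O\cup L'$, we may regard $L'$ as a $G$-link in $M_O$, where it presents the same $G$-manifold. This is a *blow-down*. Its inverse, a *blow-up*, is a surgery along an exceptional orbit disjoint from the link, after which the dual orbit is added to the link. Neither operation changes the types of the other components.

For a blow-up of the first kind, twisting along the discs identifies the two spheres equivariantly. The trace acquires $p$ freely permuted summands $\pm\mathbb{CP}^2$. The second kind changes the action on the sphere.

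**Lemma 1.** *A blow-up along the coordinate circle of weight $x$, whose new component has framing $\varepsilon$, has the effect*

$$\langle x,y\rangle\ \longrightarrow\ \langle x+\varepsilon y,\,y\rangle+(y+\varepsilon x,\,x). \tag{E}$$

*The right side lists the new sphere and the type of the new component. For $\varepsilon=-1$ the trace changes by the complex blow-up of the centre of $B^4$, and for $\varepsilon=1$ by its mirror image.*

*Proof:* The complex blow-up of the ball with weights $(x,y)$ is the union of two invariant bidiscs. Their weights are $(x-y,y)$ and $(y-x,x)$, where the first entry is along the exceptional sphere. We take the first bidisc as zero-handle. The second is then a two-handle attached along a coordinate circle with framing $-1$, and its cocore is the proper transform of the disc of weight $x$.

For $\varepsilon=1$, apply this to $(x,-y)$ and reverse the orientation. Every $\langle u,v\rangle$ occurs as the new sphere, so this describes all moves of the second kind. $\square$

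If $x\neq0$, the action is free near the coordinate circle, which can therefore be moved off the link equivariantly. Hence (E) is always available, except when the circle is the axis and belongs to the link.

### 1.3) The Two Invariants

We use the $G$-signature theorem [AS]. For a closed $G$-four-manifold $Z$ and $k\in\mathbb F_p^\times$ it states

$$\operatorname{Sign}(g^k,Z)=-\sum_{\text{points}}\cot\frac{\pi ka}{p}\cot\frac{\pi kb}{p}+\sum_{\text{surfaces}}(F\cdot F)\csc^2\frac{\pi kc}{p}. \tag{4}$$

Definition (2) involves a *marking*, that is, an equivariant diffeomorphism $M_L\to M$ by which the framing is pulled back.

**Lemma 2.** *The class $\theta(L)$ does not depend on the marking.*

*Proof:* Two markings give a closed manifold $Z=X_L\cup-X_L$, whose $G$-signature vanishes by Novikov additivity. For $c\in V$ let $e_c$ be the total self-intersection of the fixed surfaces of $Z$ with weight $\pm c$. The two values of $\theta$ differ by $\sum e_c[c,c]$.

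In (4) the isolated points cancel in pairs, so $\sum_c e_c\csc^2(\pi kc/p)=0$ for all $k\in V$. This system is diagonalized by the characters $\chi$ of the group $V$. From $\csc^2\pi t=\pi^{-2}\sum_{n\in\mathbb Z}(t+n)^{-2}$ we get

$$\sum_{c\in V}\chi(c)\csc^2(\pi c/p)=(p/\pi)^2L(2,\chi),$$

which is nonzero by the Euler product. Hence all $e_c$ vanish. $\square$

**Lemma 3.** *Equivalent presentations have the same $\theta$ and $d$.*

*Proof:* A blow-up of the first kind affects none of the terms. The move (E) preserves $d$ because $\{y+\varepsilon x\}=\{x+\varepsilon y\}$.

Since $\theta$ changes sign with the orientation, it suffices to check $\theta$ for $\varepsilon=-1$. There are three cases.

- If $x$, $y$ and $x-y$ are nonzero, then $[x,y]$ is replaced by $[x-y,y]+[y-x,x]$. These agree by (1), applied to the triple $(x-y,y,-x)$.
- If $x=y$, the point is replaced by a fixed sphere of self-intersection $-1$. It also contributes $[y,y]$.
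- If $xy=0$, the centre lies on a fixed surface of weight $c$. Its self-intersection drops by one, and an isolated point $[c,-c]$ appears. The change is $[c,c]+[c,-c]=0$. $\square$

## 2) Derived Moves

### 2.1) Changing the Sphere

In $S\langle0,y\rangle$, a blow-up along the circle of weight $y$ leaves the symbol of the sphere unchanged. It adds a component of type $(\varepsilon y,y)$. It also adds $\varepsilon$ to the self-intersection of the fixed surface through the centre. If the axis belongs to the link, this self-intersection is its framing.

**Lemma 4.** *Every $G$-link is equivalent to one in a free sphere. Any two free spheres are connected by moves* (E) *through free spheres. Moreover, on any link in $S\langle y,-y\rangle$ there is a sequence of moves with the effect*

$$\langle y,-y\rangle\ \longrightarrow\ \langle y,y\rangle+2\,(y,-y). \tag{F}$$

*Proof:* If there is an axis and it is not in the link, blow up along it. If it is in the link, change its framing to $-1$ as above and blow it down. Both procedures end in a free sphere.

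By (E) we can move $x$ in either direction along $y,2y,\dots,(p-1)y$. Doing the same with the other entry gives the second assertion.

For (F), apply (E) with $x=-y$ and $\varepsilon=1$. The new component is the axis of $S\langle0,y\rangle$, with framing $1$. Two blow-ups along the other coordinate circle lower this framing to $-1$ and add two components of type $(y,-y)$. Blowing down the axis then gives $S\langle y,y\rangle$. $\square$

The first step of (F) also shows that every class contains a link that is periodic in the usual sense, namely invariant under a rotation.

### 2.2) Homotopies in the Quotient

In the rest of Section 2, $S$ is a free sphere, and $N=S/G$ is the quotient lens space.

**Lemma 5.** *Let $L_0$ be a union of orbits of $L\subset S$, and let $L_0'$ be another $G$-link in $S$. Suppose their orbits are matched so that corresponding orbits are either both free or of the same type. Then blow-ups of the first kind and equivariant diffeomorphisms transform $L$ into a link in which $L_0$ has become $L_0'$, with the given matching.*

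*Proof:* A free orbit projects to a null-homotopic knot in $N$. An oriented component of type $(a,b)$ projects to a knot in the class $g^{1/a}\in\pi_1N=G$. Thus the images of $L_0$ and $L_0'$ are homotopic, and so they differ by isotopies and crossing changes. A crossing change is produced by $\pm1$-surgery on a small circle, and the preimage of this circle is exceptional of the first kind.

It remains to adjust the framings. A small circle around one strand in $N$ changes the framings in a free orbit by $\pm1$, and the framing of an invariant component by $\pm p$. Since $a\ne0$, two framings of the same type differ by a multiple of $p$. $\square$

**Lemma 6.** *Any orbit $O$ of $L\subset S$ can be made exceptional by blow-ups through free spheres.*

*Proof:* For a free orbit this is Lemma 5. Let $O$ have type $(a,b)$. As $p$ is odd and $a\ne0$, we can choose $\varepsilon$ with $y=a-\varepsilon b\ne0$. By Lemma 1, applied to $\langle b,y\rangle$, the free sphere $S\langle\varepsilon a,y\rangle$ contains an exceptional circle of type $(a,b)$. We pass to this sphere by Lemma 4 and move $O$ onto that circle by Lemma 5. $\square$

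Call a marked presentation *normal* if its sphere is free and all fixed discs of its trace have self-intersection zero. Markings are carried along by the moves.

**Lemma 7.** *Every marked presentation is equivalent to a normal one.*

*Proof:* Start in a free sphere and consider a component of type $(a,0)$. By Lemma 6 we may blow it down. Its dual circle becomes the axis, and the corresponding fixed disc now passes through the centre of $B^4$.

Blow-ups along the other coordinate circle change the self-intersection of this disc by any desired amount. A final blow-up along the axis changes it by a further $\pm1$ and makes the sphere free again. So we can arrange that it ends up being zero. The other fixed discs are cocores of handles that were not affected, so we can treat the discs one at a time. $\square$

### 2.3) Slides and $\eta$-Moves

The next argument follows the derivation of handle slides from blow-ups in [FR].

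**Lemma 8.** *Let $L_0\cup L_1$ and $L_0\cup L_1'$ be $G$-links in $S$, with $L_0$ a union of orbits. If $L_1$ and $L_1'$ are equivariantly isotopic as framed links in $M_{L_0}$, then the two links are equivalent.*

*Proof:* The isotopy stays in the part of $M_{L_0}$ where the action is free, so we may put it into general position in the quotient. It then consists of isotopies in the complement of the dual link and finitely many passages through the dual link.

It suffices to treat one passage, through the dual of an orbit $O$. This is supported in $p$ small balls inside the surgery tori of $O$, and $L_1=L_1'$ outside these balls.

Apply Lemma 6 to $O\subset L_0$. The circles along which we blow up can be chosen outside a fixed tubular neighbourhood of $O$, and disjoint from $L_1$. Thus the same blow-ups can be performed on both links. Now blow down $O$. The resulting sphere contains the $p$ balls, and in it the two links are equivariantly isotopic. $\square$

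In particular, any handle slide over a null-homotopic component in $N$ lifts to an equivalence.

An *$\eta$-move*, in the terminology of [Ke], adds a framed knot $C$ together with a small $0$-framed meridian $m$. The surgered manifold is unchanged, by a diffeomorphism that is the identity outside a neighbourhood of $C$.

**Lemma 9.** *If $C\subset N-L/G$ is null-homotopic in $N$, then the $\eta$-move along $C$ lifts to an equivalence.*

*Proof:* Slides over $m$ change crossings of $C$ with any strand, including strands of $C$ itself. Hence we can shrink $C\cup m$ to a split Hopf link, with one framing zero, in a small ball. This is removed by the usual slides and blow-ups inside the ball, see [Ki]. All steps lift by Lemma 8. $\square$

## 3) Completeness and Realization

### 3.1) Matching the Invariant Components

The *state* of a normal presentation $L\subset S\langle x,y\rangle$ is the formal sum

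$$\sigma(L)=\langle x,y\rangle+\sum(a,b),$$

taken over the types of its invariant components with $b\ne0$.

Let $A$ be the abelian group generated by the symbols $\langle x,y\rangle$ and the types $(a,b)=(-a,-b)$, all with nonzero entries. The relations are (F), and (E) for $x$, $y$, $x+\varepsilon y$ nonzero, both read as equations. As in Lemma 3, the assignments

$$\langle x,y\rangle\mapsto\bigl([x,y],\,-\{x\}-\{y\}\bigr),\qquad (a,b)\mapsto\bigl([a,b],\,\{a\}-\{b\}\bigr)$$

define a homomorphism $\Phi:A\to\Gamma_p\oplus\mathbb Z[V]$. If the fixed circles of $M$ have normal weights $a_1,\dots,a_r$, then for a normal presentation

$$\bigl(\theta(L),d(L)\bigr)=\Phi(\sigma(L))+\Bigl(0,\ \sum_i\{a_i\}\Bigr). \tag{5}$$

On $H_p$ we use the involution $\iota(a,b)=(b,a)$ and the map $\partial(a,b)=\{a\}-\{b\}$. Thus $\Gamma_p=H_p/(1-\iota)H_p$ and $\partial\iota=-\partial$.

**Lemma 10.** *The homomorphism $\Phi$ is injective.*

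*Proof:* We first show that the types satisfy (1) in $A$. Let $a+b+c=0$ with $a,b,c$ nonzero. We use (E) with $(x,y,\varepsilon)=(b,-c,-1)$ and with $(x,y,\varepsilon)=(-a,-c,1)$. This gives

$$(a,b)=\langle b,-c\rangle-\langle a,c\rangle=-(b,-a). \tag{6}$$

So the two-term relation holds if $a+b\ne0$. For the pair $(a,-a)$ it is the same equation as for $(a,a)$, so it always holds.

For any nonzero $a,b$ put

$$s(a,b)=(a,b)+(b,a)-\langle a,b\rangle+\langle a,-b\rangle .$$

This expression is symmetric, and by the two-term relation it is odd in each variable. Applying (6) to $(b,a)$, $(b,c)$ and $(c,a)$ we find

$$s(a,b)=(a,b)+(b,c)+(c,a).$$

The right side is cyclically symmetric. Hence $s(a,b)=s(b,c)=-s(a+b,b)$ whenever $a+b\neq0$. Iteration gives $s(a,b)=\pm s(-b,b)$, which vanishes by (F). This proves the three-term relation, and so we have a homomorphism $j:H_p\to A$.

Next, (6) and (1) give

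$$\langle a,b\rangle-\langle a,-c\rangle=-(b,c)=(a,b)-(a,-c).$$

Thus $\langle a,b\rangle-(a,b)$ does not change when $b$ is replaced by $a+b\ne0$. It is therefore an element $f(a)$ that does not depend on $b$, and $f(-a)=f(a)$. The symmetry of $\langle a,b\rangle$ gives $(a,b)-(b,a)=f(b)-f(a)$. Extending $f$ linearly to $\mathbb Z[V]$, we obtain

$$j\bigl((1-\iota)h\bigr)=-f(\partial h)\qquad\text{for } h\in H_p. \tag{7}$$

Now suppose $\Phi(u)=0$. Summing the coefficients in $\mathbb Z[V]$ shows that the coefficients of the sphere symbols in $u$ add up to zero. By Lemma 4, any difference of two sphere symbols is a combination of types. Hence $u=j(h')$ for some $h'\in H_p$.

The first component of $\Phi(u)=0$ gives $h'=(1-\iota)h$ for some $h$. The second gives $0=\partial h'=2\,\partial h$. So $\partial h=0$, and $u=0$ by (7). $\square$

**Proposition 11.** *Normal presentations $L$ and $L'$ with the same $\theta$ and $d$ are equivalent to normal presentations whose states are equal as formal sums.*

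*Proof:* Consider the directed graph whose vertices are the free sphere symbols and whose edges are the moves (E) and (F) between them. It is strongly connected by Lemma 4.

An edge $e$ can be applied to any normal presentation in its initial sphere, and the result is normal. It subtracts from the state the relator $\rho_e$, which is the left side of the move minus its right side.

We first bring $L$ and $L'$ into the same sphere. By (5) and Lemma 10, there are integers $n_e$ with

$$\sigma(L)-\sigma(L')=\sum_e n_e\rho_e .$$

Comparing sphere symbols shows that $n=\sum n_e\,e$ is a cycle.

Choose a closed directed walk $w$, based at the common sphere, that traverses each edge $e$ more than $|n_e|$ times. Then $n+w$ is a cycle with positive coefficients on all edges. By Euler's theorem it is also a closed directed walk. Apply $n+w$ to $L$ and $w$ to $L'$. $\square$

### 3.2) Matching the Free Orbits

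We need the following result. It is [FR, Theorem 6] for closed manifolds and [HW, Theorem 2.2] for manifolds with boundary. The latter is also the main tool of [Le].

> *Let $Q$ be a compact, connected, oriented three-manifold. Let $\Lambda,\Lambda'$ be framed links in $Q$, and let $W,W'$ be obtained from $Q\times[0,1]$ by attaching two-handles along them. Let $k:Q_\Lambda\to Q_{\Lambda'}$ be a diffeomorphism that is the identity on the boundary, and let $Z$ be the closed manifold glued from $W$ and $-W'$ by the identity and $k$.*
>
> *Suppose the fundamental groupoids of $W$ and $W'$ are isomorphic, compatibly with the inclusions of $Q$ and of $Q_\Lambda\cong Q_{\Lambda'}$. Here one takes a base point on each component of $\partial Q$, or fundamental groups if $Q$ is closed. Suppose also that the resulting map $Z\to K(\pi_1W,1)$ sends $[Z]$ to zero in $H_4(\pi_1W;\mathbb Z)$.*
>
> *Then $\Lambda$ and $\Lambda'$ are related by isotopies, handle slides, and insertion or removal of split $\pm1$-framed unknots.*

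*Proof of Theorem 1:* Necessity is Lemma 3. For sufficiency, choose markings. By Lemma 7 and Proposition 11 we may assume that $L$ and $L'$ are normal and have the same state.

We match their invariant components by type. For components of type $(a,0)$ we use the matching given by the fixed circles of $M$. By Lemma 5 we may then assume that $L$ and $L'$ lie in the same free sphere and have the same sublink $P$ of invariant components.

Let $\nu$ be an invariant open tubular neighbourhood of the fixed set of $M_P$, disjoint from the free orbits. It is contained in both $M_L$ and $M_{L'}$. The markings give an equivariant diffeomorphism $h:M_L\to M_{L'}$, which maps each fixed circle to itself.

The map $h$ preserves the orientation of each such circle, since a reversal would change its normal weight $a$ to $-a\ne a$. It preserves the cocore framings by normality. By the uniqueness of equivariant tubular neighbourhoods, we may therefore assume that $h$ is the identity on the closure of $\nu$.

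Put $Q=(M_P-\nu)/G$. The covering defines an epimorphism $\varphi:\pi_1Q\to G$. The free orbits of $L$ and $L'$ project to links $\Lambda,\Lambda'\subset Q$, whose components lie in $\ker\varphi$.

Choose finitely many disjoint knots that normally generate $\ker\varphi$, away from $\Lambda$, $\Lambda'$ and the surgery tori of $P$. They lift to free orbits, so they are null-homotopic in the lens space. By Lemma 9 we may perform $\eta$-moves along them on both links. After this, $\varphi$ induces isomorphisms $\pi_1W\cong G\cong\pi_1W'$.

The universal covers of $W$ and $W'$ are obtained from $(M_P-\nu)\times[0,1]$ by attaching the lifted handles. Since $h$ is equivariant and is the identity on $\partial\nu$, these covers glue to a principal $G$-covering of $Z$. A morphism in the fundamental groupoid of either $W$ or $W'$ is the same as an equivariant bijection between two fibres of this covering. This gives the required compatible isomorphism.

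Finally, $H_4(G;\mathbb Z)=0$. Hence $\Lambda$ and $\Lambda'$ are related in $Q$ by isotopies, slides and split blow-ups. These moves keep all components in $\ker\varphi$. Isotopies and slides lift to equivalences by Lemma 8, and split unknots lift to exceptional orbits of the first kind. $\square$

### 3.3) Realization by Handle Trading

The bordism group of free $G$-three-manifolds is $\Omega_3(BG)=H_3(G;\mathbb Z)\cong\mathbb F_p$, with generator $S\langle1,1\rangle$. The map $(z,w)\mapsto(z^a,w^b)$ induces an equivariant map $S\langle1,1\rangle\to S\langle a,b\rangle$ of degree $ab$. So the class of $S\langle a,b\rangle$ is

$$\beta(a,b)=(ab)^{-1}.$$

This formula respects (1) and defines an epimorphism $\beta:H_p\to\mathbb F_p$. We set

$$K_p=\bigl\{\,([h],\partial h)\ :\ h\in H_p,\ \beta(h)=0\,\bigr\}.$$

**Proposition 12.** *The values of $(\theta,d)$ on the presentations of $M$ form a coset of $K_p$.*

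*Proof:* Every type $(a,b)$ with $a\neq0$ occurs in $S\langle1,1\rangle$: lift a knot in the class $g^{1/a}$ and choose a suitable framing.

Fix a $G$-link $P_0\subset S\langle1,1\rangle$ with one component of type $(a_i,0)$ for each fixed circle of $M$. Identify tubular neighbourhoods $\nu$ of the fixed sets of $M_{P_0}$ and $M$, so that the cocore framings correspond to the chosen framing.

Let $P$ consist of $P_0$ and further invariant components with nonzero weights, and let $R\in H_p$ be the sum of their types. By the two-term relation, every element of $H_p$ occurs as such an $R$. Consider the closed free $G$-manifold

$$Y_P=(M-\nu)\cup-(M_P-\nu).$$

Attaching the further handles and removing balls around their centres gives a free cobordism, which shows that $[Y_P]=[Y_{P_0}]-\beta(R)$.

We claim that $P$ can be completed by free orbits to a presentation of $M$, compatibly with the identification of $\nu$, if and only if $[Y_P]=0$. The condition is necessary, because handles attached along free orbits form a free cobordism.

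Conversely, suppose $[Y_P]=0$. Then there is a connected cobordism $W$ over $BG$, relative to the boundary, from $Q=(M_P-\nu)/G$ to $Q'=(M-\nu)/G$. Choose a handle decomposition of $W$ without zero- and four-handles.

We remove the one-handles by handle trading, see [Wa] and [Ke, Section 2.2.2]. Since $\pi_1Q\to G$ is onto, the feet of a one-handle can be joined by an arc in $Q$ so that the resulting loop is trivial in $G$. Surgery on this loop replaces the one-handle by a two-handle, and the map to $BG$ extends. The three-handles are removed in the same way, starting from $Q'$.

Now $W$ is the trace of a link in $Q$ whose components are trivial in $G$. Pushed off the surgery tori of $P$, this link lifts to the required free orbits. This proves the claim.

By Lemmas 7, 4 and 5, every presentation of $M$ is equivalent to such a completion. Here the marking is adjusted on $\nu$ as in Section 3.2). By (5), the value of $(\theta,d)$ is a constant plus $([R],\partial R)$, where $R$ ranges over the solutions of $\beta(R)=[Y_{P_0}]$. $\square$

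## 4) Applications

### 4.1) The Lattice of Presentations

**Lemma 13.** *For $p\ge5$, the group $\Gamma_p$ is free abelian of rank $(p^2-1)/24$.*

*Proof:* Let $C_1$ be the group defined by the first two relations in (1). It is free of rank $(p-1)^2/4$.

Let $C_2$ be the free abelian group on the triples $(a,b,c)$ of nonzero elements with sum zero, taken up to cyclic permutation and common sign. For $p\geq5$ this group of six symmetries acts freely, so $C_2$ has rank $(p-1)(p-2)/6$. Then $H_p$ is the cokernel of

$$r:C_2\to C_1,\qquad r(a,b,c)=(a,b)+(b,c)+(c,a).$$

We show that $r$ is injective over every field. For an element of the kernel, let $n(a,b)$ be the coefficient of $(a,b,-a-b)$, and put $n(-b,b)=0$. Comparing coefficients in $C_1$ gives $n(a,b)=n(b,-a)$. For $a+b\ne0$ we conclude

$$n(a,b)=n(b,-a-b)=n(a+b,b).$$

By iteration $n(a,b)=n(-b,b)=0$. Hence $H_p$ is free, of rank

$$\frac{(p-1)^2}{4}-\frac{(p-1)(p-2)}{6}=\frac{p^2-1}{12}.$$

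Let $\iota$ act on $C_2$ by reversing triples, so that $r$ commutes with $\iota$. The fixed basis elements are $(a,a)$ in $C_1$ and $(a,a,-2a)$ in $C_2$, for $a\in V$. All other basis elements are exchanged in pairs, up to sign. Thus $\iota$ has trace zero on $H_p$, which gives the rank of $\Gamma_p$.

Moreover, $r(a,a,-2a)=(a,a)+(1+\iota)(a,-2a)$. Therefore $r$ induces an isomorphism on the Tate cohomology of $\langle\iota\rangle$, and the Tate cohomology of $H_p$ vanishes. So $(1-\iota)H_p=\ker(1+\iota)$, and $\Gamma_p\cong(1+\iota)H_p$ has no torsion. $\square$

*Proof of Theorem 2:* By Theorem 1 and Proposition 12, it remains to compute $K_p$.

For $p=3$, the group $H_3$ is generated by $(1,1)$, and $3\,(1,1)=0$. Hence $\beta$ is an isomorphism and $K_3=0$.

For $p\ge5$, the group $K_p$ is free by Lemma 13. Its projection to $\Gamma_p$ has finite index. Since $\beta$ vanishes on $(1-\iota)H_p$, the kernel of this projection is $\partial(1-\iota)H_p=2\,\partial H_p$. This has rank $|V|-1=(p-3)/2$. $\square$

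### 4.2) Two Presentations of the Poincaré Sphere

Let $p=5$. The generic orbits of the circle action $t(z,w)=(t^2z,t^3w)$ on $S^3$ are trefoils. Surgery on one of them, with framing $\pm1$ of the appropriate sign, gives the Poincaré sphere with its Seifert circle action. The dual circle is the fibre of order five.

Restricting to $G\subset S^1$, we obtain a presentation $L\subset S\langle2,3\rangle$ with one component, of type $(1,0)$. Hence

$$d(L)=\{1\}-2\,\{2\}.$$

The same action is the deck action of the five-fold branched cover of the trefoil. Unknot the branch set by $\pm1$-surgery on a crossing circle with linking number zero. The preimage of this circle is a chain $L'$ of five rings, which forms a free orbit in $S\langle0,1\rangle$. Thus

$$d(L')=-\{1\}.$$

So no sequence of symmetric blow-ups and slides relates these two diagrams.

### 4.3) Comparison with the $G$-Signature

*Proof of Theorem 3:* Let $E$ be the space of real functions on $\mathbb F_p^\times$ modulo constants. Define $\delta:\Gamma_p\to E$ by

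$$\delta[a,b](k)=-\cot\frac{\pi ka}{p}\cot\frac{\pi kb}{p}.$$

This respects the relations, because $\cot u\cot v+\cot v\cot w+\cot w\cot u=1$ for $u+v+w\in\pi\mathbb Z$.

For two presentations of $M$, apply (4) to $X_L\cup-X_{L'}$ and use $\csc^2=1+\cot^2$. This shows that the difference of the $G$-signatures of $X_L$ and $X_{L'}$ has image $\delta(\theta(L)-\theta(L'))$ in $E$.

The real-valued virtual characters of $G$ form a group of rank $(p+1)/2$. Those that are constant away from the identity are the integer combinations of the trivial and the regular character. By Proposition 12, it follows that $\delta$ maps the first components of the elements of $K_p$ into a group of rank $(p-3)/2$.

The subgroup of $K_p$ with vanishing second component has rank $(p^2-1)/24$. On this subgroup the kernel of $\delta$ therefore has rank at least

$$\frac{p^2-1}{24}-\frac{p-3}{2}=\frac{(p-5)(p-7)}{24}=\gamma .$$

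By Theorem 2 we obtain a $\mathbb Z^\gamma$-family of inequivalent presentations with the same $d$. Their $G$-signatures differ only by multiples of the regular and the trivial character. Blow-ups of the first and second kind add these characters with either sign, so we can make all the $G$-signatures equal. $\square$
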